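\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Satellite Lorenz knots from a single 3-braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Paiva and Purcell that infinitely many Lorenz knots have a JSJ decomposition into exactly two hyperbolic pieces, and so are satellites but not cables. One piece is the exterior of a fixed closed 3-braid in a solid torus, and the other is a Dehn filling of the first. The same proof gives any larger number of hyperbolic pieces.
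\end{abstract}

\maketitle

\section{Introduction}

A Lorenz knot is a periodic orbit of the flow that Lorenz introduced as a model of atmospheric convection~\cite{Lorenz}. Through work of Guckenheimer and Williams~\cite{GW} and of Tucker~\cite{Tucker}, these orbits are studied on a branched surface, the Lorenz template. Birman and Williams cut the template open and so described the knots on it as closed braids~\cite{BW}. Birman and Kofman later found that they account for many of the simplest hyperbolic knots~\cite{BK}.

Which satellite knots are Lorenz? Birman and Williams showed that suitable cables on Lorenz knots are~\cite[Theorem~6.2]{BW}, and El-Rifai studied the question further~\cite{ElRifai}. A conjecture of Morton, recorded by Dehornoy~\cite[Conjecture~5.2]{Dehornoy}, predicted that cables on Lorenz knots are the only examples. De Paiva and Purcell disproved it with the following result~\cite[Theorem~1.1]{dPP}.

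\begin{theorem}[de Paiva--Purcell]\label{Thm:Main}
Infinitely many Lorenz knots are satellites whose exterior has exactly two JSJ pieces, both hyperbolic. None of these knots is a cable.
\end{theorem}

Here a \emph{satellite} with \emph{companion} $C$ and \emph{pattern} $P\subset S^1\times D^2$ is the image of $P$ under a homeomorphism $S^1\times D^2\to N(C)$ taking $S^1\times\{1\}$ to the standard longitude. The knot $C$ must be nontrivial, and $P$ must neither lie in a ball nor be isotopic to the core. The satellite is a \emph{cable} if $P$ is a curve on a boundary parallel torus. We write $E(K)$ for the exterior of a knot $K$. A compact 3-manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume.

In this paper we give a simpler proof of Theorem~\ref{Thm:Main}. It is the case $k=2$ of the next statement, which costs no extra work.

\begin{theorem}\label{Thm:Pieces}
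For each $k\geq 2$, infinitely many Lorenz knots are satellites whose exterior has exactly $k$ JSJ pieces, all hyperbolic. None of these knots is a cable.
\end{theorem}

The proof in~\cite{dPP} has three steps. A sequence of isotopies of augmented torus links reveals an essential torus. Lee's theorem on twisted torus knots~\cite{Lee} shows that the companion and the pattern are hyperbolic knots in $S^3$. A theorem of Ito~\cite{Ito} then shows that the pattern remains hyperbolic when its braid axis is drilled out. Later papers give broader criteria for Lorenz links to be satellite or hyperbolic~\cite{dP:Hyp, dPP2, dP:V}.

We work in the opposite direction: we begin with the pattern in the solid torus, and fill rather than drill. The pattern is one fixed closed 3-braid, whose exterior $M$ is seen to be hyperbolic from the trace of a $2\times 2$ matrix. Tripling the strands of a Lorenz braid and adding four more gives a new Lorenz braid, and has the effect of gluing $M$ to the knot exterior. The main point is to start this process at the \emph{unknot}. The first tripling then produces a Dehn filling of $M$, which serves as the hyperbolic companion, and the second produces the satellite. Thus no search for essential surfaces is needed, and the theorems of Lee and Ito drop out. From hyperbolic geometry we use only Thurston's theorems on mapping tori and on Dehn filling.

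The idea of placing a braid in a tube about a Lorenz knot is not new. It is due to Birman and Williams for cables. The form we need, Proposition~\ref{Prop:Tube}, is essentially \cite[Theorem~6.2]{dPP}, which is not used there to prove Theorem~\ref{Thm:Main}; for extensions see \cite[Theorem~5.4]{dPP2} and \cite[Section~6]{dP:V}. We prove it from scratch, by one braid identity.

That identity also recovers the general family of satellites from which the examples of~\cite{dPP} are drawn. Put $\delta_r=\sigma_1\cdots\sigma_{r-1}$. Following~\cite{BK}, the \emph{T-link} $T((r_1,s_1),\dots,(r_l,s_l))$, where $2\leq r_1\leq\dots\leq r_l$ and $s_i>0$, is the closure of the $r_l$-braid $\delta_{r_1}^{s_1}\cdots\delta_{r_l}^{s_l}$. Write $\overline{w}$ for a braid word $w$ read backwards. The following combines \cite[Theorems~1.3 and~4.3]{dPP}.

\begin{theorem}[de Paiva--Purcell]\label{Thm:TLinks}
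Take positive integers $a_i,b_i,s_j,t_j,p,q$ with
\[ 1<a_1<\dots<a_n<q<qs_1<\dots<qs_l<p. \]
Set $\tau=\delta_{a_1}^{b_1}\cdots\delta_{a_n}^{b_n}$ and $p'=p+q(s_1^2t_1+\dots+s_l^2t_l)$. Then
\[ T((a_1,b_1),\dots,(a_n,b_n),(qs_1,qs_1t_1),\dots,(qs_l,qs_lt_l),(p,q)) \]
is a satellite of $T((s_1,s_1t_1),\dots,(s_{l-1},s_{l-1}t_{l-1}),(s_l,s_lt_l+1))$, with pattern the closure of the $q$-braid $\overline{\tau}\,\delta_q^{p'}$. If $a_i$ divides $b_i$ for all $i$, this pattern is $T((a_1,b_1),\dots,(a_n,b_n),(q,p'))$.
\end{theorem}

\subsection{Organisation}
Section~\ref{Sec:Braids} contains the braid identity and the tube construction. In Section~\ref{Sec:Once} we triple once to obtain the companions. In Section~\ref{Sec:Again} we triple again, prove Theorems~\ref{Thm:Main} and~\ref{Thm:Pieces}, and give explicit examples. Theorem~\ref{Thm:TLinks}, which is not needed for these results, is proved in Section~\ref{Sec:TLinks}.

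\section{Lorenz braids and tubes}\label{Sec:Braids}

In this section we show how to put a braid inside a tube about a Lorenz knot so that the result is again Lorenz.

Braids are read from top to bottom, and in $\sigma_i$ the strand moving to the right passes over. We regard $B_N$ as a subgroup of $B_{N+1}$ by adding a strand on the right. Adding a strand on the left gives the shift homomorphism $\sh\colon B_N\to B_{N+1}$, $\sigma_i\mapsto\sigma_{i+1}$. Write $u\sim v$ if the braids $u$ and $v$ have isotopic closures. Markov destabilisation of the leftmost strand reads
\begin{equation}\label{Eqn:Markov}
\sh(u)\,\sigma_1\,\sh(v)\sim uv \qquad (u,v\in B_N).
\end{equation}

\begin{definition}
A \emph{Lorenz vector} is a nondecreasing sequence $d=(d_1,\dots,d_h)$ of positive integers. Its \emph{Lorenz braid} is
\[ \Lambda(d)=(\sigma_h\cdots\sigma_{h+d_h-1})\cdots(\sigma_2\cdots\sigma_{d_2+1})(\sigma_1\cdots\sigma_{d_1})\in B_{h+d_h}. \]
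That is, $h$ overstrands start on the left and $d_h$ understrands start on the right. The $i$-th overstrand passes over the first $d_i$ understrands, and there are no other crossings. The number of crossings is $|d|=d_1+\dots+d_h$.
\end{definition}

The Lorenz knots are exactly the knots that are closures of Lorenz braids; see \cite{BW} or \cite[Section~2]{BK}. For a Lorenz vector $e=(e_1,\dots,e_m)$, put $\tau(e)=\delta_{e_1}\cdots\delta_{e_m}$.

\begin{lemma}\label{Lem:Uncoil}
Let $e=(e_1,\dots,e_m)$ be a Lorenz vector, and let $\alpha\in B_N$ with $N\geq e_m$. Then $\sh^m(\alpha)\Lambda(e)\in B_{N+m}$ and $\alpha\,\tau(e)\in B_N$ have isotopic closures.
\end{lemma}

\begin{proof}
For $0\leq j\leq m$, put
\[ u_j=\sh^{m-j}(\alpha)\,\Lambda(e_{j+1},\dots,e_m)\in B_{N+m-j}, \qquad \gamma_j=\delta_{e_1}\cdots\delta_{e_j}, \]
where empty products are trivial. We must show that $u_0\gamma_0\sim u_m\gamma_m$. Fix $j\geq1$ and let $r=e_j$. The braid relations give $(\sigma_1\cdots\sigma_r)\sigma_i=\sigma_{i+1}(\sigma_1\cdots\sigma_r)$ for $i<r$. Since $e$ is nondecreasing, only such $\sigma_i$ occur in $\gamma_{j-1}$. Hence, by~\eqref{Eqn:Markov},
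\[ u_{j-1}\gamma_{j-1}=\sh(u_j)(\sigma_1\cdots\sigma_r)\gamma_{j-1}
=\sh(u_j\gamma_{j-1})\,\sigma_1\,\sh(\delta_r)\sim u_j\gamma_j. \qedhere \]
\end{proof}

\begin{remark}\label{Rem:BK}
The lemma is an algebraic form of the uncoiling move of Birman and Williams; compare \cite[Lemma~1]{BK} and \cite[Section~2]{dP:V}. With $\alpha=1$ and $N=e_m$ it gives $\Lambda(e)\sim\tau(e)$, which is Birman and Kofman's correspondence between Lorenz links and T-links~\cite[Theorem~1]{BK}.
\end{remark}

Given a Lorenz vector $d$ and $q\geq2$, form $d^{[q]}$ by multiplying each entry by $q$ and repeating it $q$ times. For example, $(1,2)^{[3]}=(3,3,3,6,6,6)$. The \emph{blackboard longitude} of a closed braid is its push-off within the plane of the diagram.

\begin{proposition}\label{Prop:Tube}
Suppose the closure of $\Lambda(d)$ is a knot $C$, possibly trivial. Let $e$ be a Lorenz vector with entries at most $q$. Then the concatenation $(e,d^{[q]})$ is a Lorenz vector. The closure of $\Lambda(e,d^{[q]})$ is the image of the closed $q$-braid $\tau(e)$ under a homeomorphism $S^1\times D^2\to N(C)$ taking $S^1\times\{1\}$ to the blackboard longitude.
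\end{proposition}

\begin{proof}
The concatenation is nondecreasing because $e_m\leq q\leq qd_1$. By the definition of $\Lambda$ and Lemma~\ref{Lem:Uncoil},
\[ \Lambda(e,d^{[q]})=\sh^m\bigl(\Lambda(d^{[q]})\bigr)\,\Lambda(e)\sim\Lambda(d^{[q]})\,\tau(e). \]
Now replace every strand of $\Lambda(d)$ by $q$ copies, parallel in the plane of the diagram. Each copy of the $i$-th overstrand passes over the first $qd_i$ understrands, so the result is $\Lambda(d^{[q]})$. Its closure therefore consists of $q$ blackboard parallels of $C$ inside a tube $N(C)$. The factor $\tau(e)$ involves only the leftmost $q$ strands, so it braids these parallels within one segment of the tube.
\end{proof}

\section{Tripling once}\label{Sec:Once}

In this section we apply Proposition~\ref{Prop:Tube} with $q=3$ and $e=(2,2,3,3)$, and obtain both of the hyperbolic pieces. We use two standard theorems.

\begin{theorem}[Thurston]\label{Thm:Thurston}\mbox{}
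\begin{enumerate}
\item The mapping torus of a pseudo-Anosov homeomorphism of a punctured surface of finite type has a complete hyperbolic metric of finite volume~\cite{Thurston:Fibre, Otal}.
\item All but finitely many Dehn fillings of an orientable hyperbolic 3-manifold along a given boundary torus are hyperbolic~\cite[Theorem~5.8.2]{Thurston:Notes}.
\end{enumerate}
\end{theorem}

Let
\[ \beta=\tau(2,2,3,3)=\sigma_1^2(\sigma_1\sigma_2)^2\in B_3. \]
The permutation of $\beta$ is a 3-cycle, so its closure in $S^1\times D^2$ is a knot. Let $M$ be the exterior of this knot in $S^1\times D^2$.

\begin{lemma}\label{Lem:M}
The manifold $M$ is hyperbolic.
\end{lemma}

\begin{proof}
The interior of $M$ is the mapping torus of $\beta$ acting on an open disc with three punctures, that is, on a sphere with four punctures. View this surface as $(\RR^2/\ZZ^2)/\pm1$ with its four cone points removed. In this standard model, for which see \cite{FM}, 3-braids act by linear maps:
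\[ \sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad\text{so}\qquad
\beta\mapsto\begin{pmatrix}-3&1\\-1&0\end{pmatrix}. \]
The last matrix has trace $-3$, so it has an expanding and a contracting eigendirection. Thus $\beta$ is pseudo-Anosov, and Theorem~\ref{Thm:Thurston}(1) applies.
\end{proof}

\begin{definition}
The \emph{tripling} of a Lorenz vector $d$ is the Lorenz vector $(2,2,3,3,d^{[3]})$. For $n\geq1$ and $k\geq0$, triple the one-entry vector $(n)$ a total of $k$ times, and let $K_{n,k}$ be the closure of the resulting Lorenz braid.
\end{definition}

Since $\Lambda(n)=\sigma_1\cdots\sigma_n$, the knot $K_{n,0}$ is trivial. By Proposition~\ref{Prop:Tube} and induction, every $K_{n,k}$ is a Lorenz knot, and
\begin{equation}\label{Eqn:Glue}
E(K_{n,k+1})=E(K_{n,k})\cup M,
\end{equation}
where $\bdy E(K_{n,k})$ is glued to the boundary component $S^1\times\bdy D^2$ of $M$.

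\begin{lemma}\label{Lem:Companion}
The knot $K_{n,1}$ is hyperbolic for all sufficiently large $n$.
\end{lemma}

\begin{proof}
The exterior $E(K_{n,0})$ is a solid torus, so by~\eqref{Eqn:Glue}, $E(K_{n,1})$ is a Dehn filling of $M$. The filling slope is the standard longitude of $K_{n,0}$. The closed braid $\sigma_1\cdots\sigma_n$ has $n$ crossings, all of one sign, so this longitude differs from the blackboard longitude by $n$ meridians. In the basis $\lambda=S^1\times\{1\}$, $\mu=\{1\}\times\bdy D^2$, the slope is therefore $\lambda\pm n\mu$. Different values of $n$ give different slopes, and Theorem~\ref{Thm:Thurston}(2) applies.
\end{proof}

\section{Tripling again}\label{Sec:Again}

We can now prove the main theorems. To tell our knots apart, we recall that if a knot is the closure of a word of length $c$ in the generators $\sigma_i$ of $B_N$, with no inverses, then its genus $g$ satisfies
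\begin{equation}\label{Eqn:Genus}
2g=c-N+1;
\end{equation}
see \cite{BW} or \cite[Corollary~1]{BK}.

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Pieces}]
Fix $k\geq2$, and take $n$ large enough for Lemma~\ref{Lem:Companion}. By~\eqref{Eqn:Glue}, there are $k-1$ disjoint tori cutting $E(K_{n,k})$ into $E(K_{n,1})$ and $k-1$ copies of $M$. These $k$ manifolds are hyperbolic, by Lemmas~\ref{Lem:M} and~\ref{Lem:Companion}. In particular each has incompressible boundary and none is $T^2\times I$. So the tori are essential, and $K_{n,k}$ is a satellite.

By uniqueness of the JSJ decomposition~\cite{JS, Johannson}, a decomposition along essential tori into hyperbolic manifolds is the JSJ decomposition. The exterior of a cable has a Seifert fibred JSJ piece, namely the cable space. Hence $K_{n,k}$ is not a cable.

Finally, tripling changes the numbers $(c,N)$ of crossings and strands of a Lorenz braid to $(9c+10,3N+4)$, and we start from $(n,n+1)$. By~\eqref{Eqn:Genus}, twice the genus of $K_{n,k}$ is $(9^k-3^k)n$ plus a constant depending only on $k$. So different values of $n$ give different knots.
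\end{proof}

By Remark~\ref{Rem:BK}, the knots we have found for Theorem~\ref{Thm:Main} are
\[ K_{n,2}=T((2,2),(3,2),(6,6),(9,6),(9n,9)), \]
of genus $36n+38$, with companion $K_{n,1}=T((2,2),(3,2),(3n,3))$. Although the theorems do not require it, classical results remove the assumption that $n$ is large.

\begin{proposition}
The knot $K_{n,1}$ is hyperbolic for every $n\geq1$. Hence the proof above applies to $K_{n,k}$ for all $n\geq1$ and $k\geq2$.
\end{proposition}

\begin{proof}
The braid index of the Lorenz knot with vector $(d_1,\dots,d_h)$ is the number of $i$ with $i+d_i>h$; see \cite{FW} and \cite[Section~2]{BK}. The vector of $K_{n,1}$ is $(2,2,3,3,3n,3n,3n)$, so its braid index is $3$. By~\eqref{Eqn:Genus} its genus is $3n+2$.

A torus knot of braid index $3$ is, up to reflection, $T(3,r)$ with $r>3$ prime to $3$. It has genus $r-1\not\equiv2\pmod 3$, so $K_{n,1}$ is not a torus knot. A satellite of wrapping number $w$ has bridge number at least $2w$ by Schubert~\cite{Schubert}, and is composite if $w=1$. But $K_{n,1}$ has bridge number at most $3$, and Lorenz knots are prime~\cite{Williams}. So $K_{n,1}$ is not a satellite. A nontrivial knot that is neither a torus knot nor a satellite is hyperbolic~\cite{Thurston:Bulletin}.
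\end{proof}

For example, $K_{1,2}=T((2,2),(3,2),(6,6),(9,15))$ is a counterexample to Morton's conjecture.

\section{Satellite T-links with full twists}\label{Sec:TLinks}

In this section we prove Theorem~\ref{Thm:TLinks}, by applying Lemma~\ref{Lem:Uncoil} on both sides of a Lorenz braid. Uncoiling on both sides also underlies the minimal braids of \cite{BW, BK} and the satellite criteria of~\cite{dP:V}.

\begin{proof}[Proof of Theorem~\ref{Thm:TLinks}]
Let $e$ be the Lorenz vector in which $a_i$ occurs $b_i$ times, so that $\tau(e)=\tau$. Let $d$ be the Lorenz vector in which $s_j$ occurs $s_jt_j$ times, followed by one more entry $s_l$. By Remark~\ref{Rem:BK}, the closure $C$ of $\Lambda(d)$ is the claimed companion. It is a knot because $\tau(d)$ is a pure braid times $\delta_{s_l}$, and it is nontrivial by~\eqref{Eqn:Genus} applied to $\tau(d)$.

Let $L$ be the T-link in the theorem, and put $v=p-qs_l$. By Remark~\ref{Rem:BK}, $L$ has the Lorenz vector obtained from $(e,d^{[q]})$ by adding $v$ to each of the last $q$ entries. So its Lorenz braid is $\alpha=\Lambda(e,d^{[q]})$, followed by the rightmost $q$ strands of $\alpha$ passing over $v$ new strands.

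Rotate this braid by $180^\circ$ about a vertical axis in the plane of the diagram. It becomes $\sh^v(\alpha')\Lambda(q,\dots,q)$, where $\alpha'$ is the rotation of $\alpha$ and $q$ occurs $v$ times. Lemma~\ref{Lem:Uncoil} replaces this with $\alpha'\delta_q^v$. Rotating back and conjugating, we see that $L$ is the closure of $\rho\alpha$, where $\rho$ denotes the braid $(\overline{\delta_q})^v$ placed on the rightmost $q$ strands. A second application of Lemma~\ref{Lem:Uncoil} shows that $L$ is the closure of
\[ \rho\,\Lambda(d^{[q]})\,\tau. \]

As in Proposition~\ref{Prop:Tube}, the factors $\rho$ and $\tau$ each lie in a segment of the tube $N(C)$. So in the blackboard framing of the tube, $L$ is the closed $q$-braid $\tau(\overline{\delta_q})^v$. Passing to the standard framing adds one full twist $(\overline{\delta_q})^q=\delta_q^q$ for each crossing of $\Lambda(d)$. Since
\[ v+q|d|=p-qs_l+q(s_1^2t_1+\dots+s_l^2t_l+s_l)=p', \]
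the pattern is the closure of $\tau(\overline{\delta_q})^{p'}$. As a closed braid on $q\geq2$ strands, it neither lies in a ball nor is the core. The involution $(z,w)\mapsto(\bar z,\bar w)$ of $S^1\times D^2$ preserves $S^1\times\{1\}$ and reverses braid words. Reparametrising the tube by it gives the stated pattern, the closure of $\overline{\tau}\,\delta_q^{p'}$.

If $a_i$ divides $b_i$, then $\delta_{a_i}^{b_i}$ is a power of the full twist, so it is central in $B_{a_i}$ and equals its own reverse. When this holds for all $i$, it follows that $\overline{\tau}=\tau$, which gives the last statement.
\end{proof}

\end{document}
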